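# A short proof that positively curved exotic spheres exist in every dimension 4m − 1 ≥ 11

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galaz-García proved that there is an exotic star sphere, and hence an exotic sphere of positive sectional curvature, in every dimension $n\equiv3\pmod4$ with $n\ge11$ and $n\not\equiv255\pmod{256}$. We give a short proof. The star sphere is the link of a single cone point in an $\mathbb HP^b$-bundle over $S^4$, and the tangent bundle of this space can be read off from one equation. A further argument removes the exception $n\equiv255\pmod{256}$.

## 1. Introduction

Let $G=S^3$ be the group of unit quaternions. It acts on $V_b=\mathbb R^3\oplus\mathbb H^b$ by $q(p,w)=(p,qw)$. A map $\beta$ from a $G$-space to $G$ is *equivariant* if $\beta(qv)=q\beta(v)q^{-1}$.

Let $\beta\colon S(V_b)\to G$ be smooth and equivariant, and put $\sigma_\beta(v)=\beta(v)^{-1}v$. By equivariance, $\sigma_\beta$ is a diffeomorphism with inverse $v\mapsto\beta(v)v$. The *star sphere*
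$$\Sigma_\beta=D(V_b)\cup_{\sigma_\beta}D(V_b)$$
is homeomorphic to $S^{4b+3}$. The construction goes back to Durán and Rigas [DR] and Sperança [Sp].

**Theorem 1.** *For every $b\ge2$ there is a smooth equivariant map $\beta\colon S(V_b)\to G$ such that $\Sigma_\beta$ is not diffeomorphic to $S^{4b+3}$.*

Extending a construction of He, Liu and Yau [HLY], Deng, Hu and Zhang proved that *every $\Sigma_\beta$ carries a metric of positive sectional curvature* [DHZ, Proposition 5.1]. See also [GG1, Theorem 4.1] and [LLY, Theorem A]. As in [GG2], this earlier result is quoted, and it serves only to deduce the following corollary.

**Corollary 2.** *In every dimension $n\equiv3\pmod4$ with $n\ge11$ there is an exotic sphere of positive sectional curvature.*

### Previous results

Theorem 1 was proved for $b=2$ in [DHZ] and for $b=3$ by Chen, Deng and Zhang [CDZ]. Galaz-García [GG2, Theorem A and Corollary B] proved Theorem 1 and Corollary 2 for all $b\not\equiv63\pmod{64}$. He checked the remaining $b<2^{14}$ by computer and left the other cases open. Liu, Liu and Yau [LLY] improved the conclusion to strongly positive curvature. They take the topological part from [GG2], with the same exception. I know of no other proof.

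### What is new

Sections 2–4 are a complete proof of Galaz-García's theorem. We keep his plan: construct $\beta$ with a degree $k$ that is not too divisible by 2, express an Eells–Kuiper obstruction as a multiple of $k$, and compare powers of 2. Each step now has a direct argument, and no result of [GG2] is used.

* One extension formula replaces the tower of fibrations of gauge groups in [GG2, §4].
* The filling of $\Sigma_\beta$ is obtained as the quotient of a hypersurface by a free action. This is the main simplification. It gives the stable tangent bundle at once, and the characteristic numbers follow from one relation and one residue. It replaces the handle decomposition, the cohomology computations and the determination of Pontryagin classes by restriction to submanifolds in [GG2, §3].
* The functional equations and 2-adic infinite products of [GG2, §5] are replaced by the fact that the series of $\operatorname{artanh}$ has odd denominators.

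Section 5 is needed only for the class $b\equiv63\pmod{64}$. It settles the whole class without a computer.

### Classical results used in Sections 2–4

Throughout, $m=b+1\ge3$, and $v_2$ is the 2-adic valuation.

**(A)** For $i>3$ the group $\pi_i(S^3)$ is finite [Se] and has no element of order 8 [J1, Corollary 1.22]. Moreover $\pi_{10}(S^3)=\mathbb Z/15$ and $\pi_{18}(S^3)=\mathbb Z/30$ [To].

**(B)** For a closed oriented smooth $4m$-manifold $M$, the number $L_m[M]$ is the signature [Hi]. If $M$ is spin, then $\hat A_m[M]$ is an integer [AH]. The polynomial
$$\hat A_m+c_mL_m,\qquad c_m=\frac1{2^{2m+1}(2^{2m-1}-1)},$$
does not involve the top Pontryagin class $p_m$ [EK].

## 2. Constructing equivariant maps

Call a continuous equivariant map $\beta\colon S(V_j)\to G$ *admissible* if it equals 1 on $S(\mathbb R^3)$. For $j\ge1$, its *degree* $k(\beta)$ is the degree of
$$(D^3,S^2)\to(G,1),\qquad p\mapsto\beta\bigl(p,\sqrt{1-|p|^2},0,\dots,0\bigr).$$
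The degree depends only on the restriction of $\beta$ to $S(V_1)$. Pointwise powers satisfy $k(\beta^e)=e\,k(\beta)$.

**Lemma 3.** *Let $V$ be an orthogonal representation of $G$. Let $f\colon D(V)\to G$ be a continuous map whose restriction to $S(V)$ is equivariant. Then*
$$F\bigl(v,\sqrt{1-|v|^2}\,q\bigr)=q\,f(q^{-1}v)\,q^{-1}\qquad(v\in D(V),\ q\in G)$$
*is a continuous equivariant extension of $f|_{S(V)}$ to $S(V\oplus\mathbb H)$. Every equivariant map on $S(V\oplus\mathbb H)$ arises in this way from exactly one $f$.*

*Proof.* For $|v|=1$ the right side equals $f(v)$ for every $q$. So $F$ is well defined and continuous. Replacing $(v,q)$ by $(gv,gq)$ conjugates its value by $g$. Conversely, given $F$, put $f(v)=F(v,\sqrt{1-|v|^2})$. ∎

Apply the lemma to a map $f\colon(D^3,S^2)\to(G,1)$ of degree one. This gives an admissible map of degree 1 on $S(V_1)$.

Next let $\beta$ be admissible on $S(V_j)=S^{4j+2}$, and let $e_j$ be the exponent of $\pi_{4j+2}(S^3)$. Then $\beta^{e_j}$ extends over $D(V_j)$ as an ordinary map. By the lemma it has an admissible extension to $S(V_{j+1})$. We call this *step $j$*.

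Steps $1,\dots,m-2$ produce an admissible map $\beta$ on $S(V_b)$ of degree $k=e_1\cdots e_{m-2}$. By (A), $v_2(e_j)\le2$ for all $j$, while $v_2(e_2)=0$ and $v_2(e_4)=1$. Hence
$$v_2(k)\le2m-4,\qquad\text{and}\qquad v_2(k)\le2m-7\ \text{ if }m\ge6.\tag{1}$$

An admissible map can be made smooth and equal to 1 *near* $S(\mathbb R^3)$ without changing its degree. First precompose it with
$$(p,w)\mapsto\frac{(p,\chi(|w|)w)}{|(p,\chi(|w|)w)|},$$
where $\chi\colon[0,1]\to[0,1]$ is continuous, vanishes near 0, and has $\chi(1)=1$. Then convolve it, as an $\mathbb H$-valued function, with a smooth rotation-invariant kernel of small support, and divide by the norm. Both operations preserve equivariance and the degree.

## 3. An $\mathbb HP^b$-bundle over $S^4$

Define rational numbers $a_j$, $\ell_j$ and $r_m$ by
$$\frac{\sinh z}{z}=\sum_{j\ge0}a_j(2\cosh z-2)^j,\qquad\frac{\tanh2z}{2z}=\sum_{j\ge0}\ell_j\tanh^{2j}z,\qquad r_m=a_m+c_m\ell_m.$$

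**Proposition 4.** *Let $\beta\colon S(V_b)\to G$ be smooth, equivariant and equal to 1 near $S(\mathbb R^3)$, and let $k$ be its degree. If $\Sigma_\beta$ is diffeomorphic to the standard sphere, then $k\,r_m$ is an integer.*

*Proof.* **The bundle.** Write $S^4=D_+\cup D_-$, with equator $C=\mathbb R^3\cup\{\infty\}$ and collar coordinate $s$. Extend $\beta$ to $V_b\setminus0$ by $\beta(v)=\beta(v/|v|)$. It equals 1 when $|w|/|p|$ is small, so it extends smoothly by 1 to $(C\times\mathbb H^b)\setminus\{(0,0)\}$.

Over $(S^4\times\mathbb H^b)\setminus\{(0,0)\}$, define a right quaternionic line bundle $\Lambda$ by gluing the trivial bundles over the two halves:
$$(p,w,h)_+\sim(p,w,\beta(p,w)h)_-\qquad(p\in C,\ w\in\mathbb H^b,\ h\in\mathbb H).$$
As in [Sp], equivariance of $\beta$ makes $q(a,w,h)=(a,qw,qh)$ a well-defined action on $\Lambda$, where $a\in S^4$. This action is free on the smooth hypersurface
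$$E=\{|w|^2+|h|^2=1\}\subset\Lambda .$$
Let $M_0=E/G$, a smooth manifold of dimension $4m$.

Write $[w:h]\in\mathbb HP^b$ for the orbit of a unit vector $(w,h)$. Each half of $M_0$ is $D_\pm\times\mathbb HP^b$ with the boundary point $o=(0,[0:1])$ removed. The halves are glued by
$$(p,[w:h])\mapsto(p,[w:\beta(p,w)h]).$$
Near $o$, choose the representative with $h$ real and positive, and use $v=(p,w)\in V_b$ as a coordinate. The gluing map becomes $v\mapsto\beta(v)^{-1}v$, which is the cone on $\sigma_\beta$.

It follows that the gluing map extends to a homeomorphism fixing $o$. So $M=M_0\cup\{o\}$ is a topological $\mathbb HP^b$-bundle over $S^4$. It also follows that a small neighbourhood $\{s^2+|v|^2\le\varepsilon\}$ of $o$ is the cone on $\Sigma_\beta$.

Now assume that $\Sigma_\beta$ is standard. Then the smooth structure of $M_0$ extends over $o$, and $M$ is a closed smooth manifold. It is 3-connected, hence spin. We use rational cohomology, and we identify $H^i(M)$ with $H^i(M_0)$ for $i<4m-1$.

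**The tangent bundle.** The $G$-bundles $E\times\mathbb H$ and $E\times\operatorname{Lie}(G)$, and the pullback of $\Lambda$ to $E$, descend to bundles $\gamma$, $\mathrm{ad}$ and $\lambda$ on $M_0$. Since $E$ is a regular level set of an invariant function on $\Lambda$, there is an isomorphism of $G$-bundles
$$TE\oplus\mathbb R\cong TS^4\oplus\mathbb H^b\oplus\Lambda .$$
Also $(TE)/G\cong TM_0\oplus\mathrm{ad}$, and $TS^4$ is stably trivial. Therefore $TM_0\oplus\mathrm{ad}$ is stably isomorphic to $\gamma^{\oplus b}\oplus\lambda$.

Both $\gamma$ and $\lambda$ are quaternionic line bundles. Put $x=-c_2(\gamma)$ and $u=-c_2(\lambda)$. If $\pm z$ are the Chern roots of $\gamma$, then $x=z^2$, and the roots of $\mathrm{ad}\otimes\mathbb C$ are $0,\pm2z$. Thus $p(\gamma)=(1+x)^2$ and $p(\mathrm{ad})=1+4x$, and likewise $p(\lambda)=(1+u)^2$. So below degree $4m$ the total Pontryagin class of $M$ agrees with
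$$P=\frac{(1+x)^{2b}(1+u)^2}{1+4x}.\tag{2}$$

**The relations.** Let $y$ be the pullback of a generator of $H^4(S^4;\mathbb Z)$, so $y^2=0$. On a fibre, $\gamma$ is the Hopf bundle. By Leray–Hirsch, the classes $x^i$ and $x^iy$ with $0\le i\le b$ form a basis of $H^*(M)$. In the middle degree the multiples of $y$ form an isotropic subspace of half the dimension. Hence $M$ has signature zero.

On a fibre $\lambda=\gamma$, so $u-x$ is a multiple of $y$. Consider the section $a\mapsto(a,[w_0:0])$ of $M\to S^4$, where $w_0=(1,0,\dots,0)$. Over it $\gamma$ is trivial, and $\lambda$ has the clutching function $p\mapsto\beta(p,w_0)$, of degree $k$. Choosing first the sign of $y$ and then the orientation of $M$, we get
$$u=x+ky,\qquad\langle x^by,[M]\rangle=1.$$

The coordinates $w$ and $h$ are sections of $\gamma^{\oplus b}$ and $\lambda$, whose Euler classes are $\pm x^b$ and $\pm u$. Hence $x^b$ vanishes on $\{w\ne0\}$, and $u$ vanishes on $\{h\ne0\}$. The second set contains $o$, but adding this point does not change $H^4$. These two open sets cover $M$, so $x^bu=0$. That is,
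$$\langle x^m,[M]\rangle=-k.$$

**The characteristic numbers.** Let $K$ be the multiplicative sequence of a power series $Q$ with $Q(0)=1$, and put $R=Q(x)^2$. Since $u=x+ky$ and $y^2=0$, formula (2) gives
$$K(P)=\frac{R^b\,(R+kyR')}{Q(4x)}.$$
Now regard $x$ as a formal variable and substitute $t=x/R$, so that $dt=(R-xR')R^{-2}dx$. Then
$$\langle K(P),[M]\rangle=-k\operatorname*{Res}_{x=0}\frac{R^b(R-xR')}{x^{m+1}\,Q(4x)}\,dx=-k\operatorname*{Res}_{t=0}\frac{dt}{t^{m+1}\,Q(4x)}.$$
This is $-k$ times the coefficient of $t^m$ in $1/Q(4x)$. With $x=z^2$, the two genera give:

| Genus | $Q(x)$ | $t$ | $1/Q(4x)$ | Coefficient of $t^m$ |
|---|---|---|---|---|
| $\hat A$ | $(z/2)/\sinh(z/2)$ | $2\cosh z-2$ | $(\sinh z)/z$ | $a_m$ |
| $L$ | $z/\tanh z$ | $\tanh^2z$ | $(\tanh2z)/2z$ | $\ell_m$ |

The polynomial $\hat A_m+c_mL_m$ does not involve $p_m$, so it takes the same value on $P$ as on $p(M)$. Since $L_m[M]=0$, we obtain
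$$\hat A_m[M]=(\hat A_m+c_mL_m)[M]=-k\,r_m .$$
This is an integer by (B). ∎

*Remark.* If $\Sigma_\beta$ is not assumed standard, the same calculation on the complement of the open cone computes its Eells–Kuiper invariant. Up to orientation, it is $kr_m$ for even $m$ and $kr_m/2$ for odd $m$. This is the formula of [GG2, Theorem C]. For example, $a_3=1/1512$ and $\ell_3=-244/189$ give $r_3/2=1/5952$, the value found in [DHZ].

## 4. Powers of two

**Lemma 5.** *For $m\ge3$ we have $v_2(r_m)=v_2(m)+1-2m$.*

*Proof.* Let $\mathbb Z_{(2)}$ be the ring of rational numbers with odd denominator. The series of $\operatorname{artanh}$ shows that $(\tanh z)/z=g(\tanh^2z)$, where
$$g(T)=\sum_{j\ge0}g_jT^j=\Bigl(1+\frac T3+\frac{T^2}5+\cdots\Bigr)^{-1}\in\mathbb Z_{(2)}[[T]],\qquad g_1=-\frac13 .$$
With $W=\cosh z-1$,
$$\frac{\sinh z}z=(1+W)\,g\bigl(1-(1+W)^{-2}\bigr)\in\mathbb Z_{(2)}[[W]].$$
The coefficient of $W^m$ is $2^ma_m$, so $v_2(a_m)\ge-m$.

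For $\ell_m$ we use the same binomial expansion as [GG2, §5]. With $T=\tanh^2z$ we have $(\tanh2z)/2z=g\bigl(4T/(1+T)^2\bigr)$. Hence
$$\ell_m=\sum_{j=1}^m(-1)^{m-j}g_j\,4^j\binom{m+j-1}{2j-1}=4m\sum_{j=1}^m(-1)^{m-j}g_j\,\frac{4^{j-1}}{(2j-1)!}\prod_{i=1}^{j-1}(m^2-i^2).$$
In the last sum the term $j=1$ is $\pm1/3$. Every other term lies in $2\mathbb Z_{(2)}$, because $v_2((2j-1)!)=v_2((2j-2)!)<2j-2$ for $j\ge2$. So $v_2(\ell_m)=v_2(m)+2$, and
$$v_2(c_m\ell_m)=v_2(m)+1-2m.$$
For $m\ge3$ this is less than $-m$, so it is the valuation of $a_m+c_m\ell_m$. ∎

By Proposition 4 and Lemma 5, an admissible map of degree $k\ne0$ gives, after smoothing, an exotic star sphere whenever
$$v_2(k)+v_2(m)\le2m-2.\tag{3}$$

**Proof of Theorem 1 for $b\not\equiv63\pmod{64}$.** Take the map of Section 2. If $v_2(m)\le2$, the first bound in (1) gives (3). Otherwise $3\le v_2(m)\le5$. Then $m\ge8$, and the second bound in (1) gives (3). ∎

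This completes the proof of [GG2, Theorem A and Corollary B].

## 5. The remaining dimensions

Two consecutive steps in Section 2 may multiply the 2-part of the degree by 16. We show that a factor 8 suffices for steps $j$ and $j+1$ together when $24\mid j$.

We use two more classical facts. Write $\Sigma K=K\wedge S^1$. Let $\eta\colon S^3\wedge S^1\to G$ be the suspended Hopf map, which has order 2.

**(C)** After localisation at 2 there is a fibration $S^2\to\Omega S^3\xrightarrow{H}\Omega S^5$ whose first map induces suspension. For a based self-map $\tau$ of $S^2$ one has $H(\Sigma\tau\circ f)=\Sigma(\tau\wedge\tau)\circ H(f)$. See [J1] and [Ne, Chapter 5].

**(D)** The commutator map $\omega\colon G\wedge G\to G$ generates $\pi_6(S^3)$ [J2]. Its composite with two suspended Hopf maps generates $\pi_8(S^3)=\mathbb Z/2$ [To, Proposition 5.9]. Also $\pi_{N+3}(S^N)=\mathbb Z/24$ for $N\ge5$ [To].

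An element of a group is *2-primary* if its order is a power of 2. The next lemma is James's exponent argument, in the form that we need.

**Lemma 6.** *Let $K$ be a finite complex that is a double suspension, with all cells except the base point in dimensions at least 5. If $f\in[\Sigma K,G]$ is 2-primary, then $2f=\eta\circ\Sigma\alpha$ for some $\alpha\colon K\to S^3$, and $4f=0$.*

*Proof.* The groups $[K,S^2]$, $[\Sigma K,S^3]$ and $[\Sigma K,S^5]$ are finite and abelian, so (C) gives an exact sequence of their 2-primary parts. Addition in $[\Sigma K,G]$ is given by pointwise multiplication.

Let $\tau$ be a reflection of $S^2$. Then $\Sigma\tau$ is homotopic to inversion in $G$, while $\tau\wedge\tau$ has degree 1. So $H(-f)=H(f)$, that is, $H(2f)=0$. Hence $2f$ is the suspension of a map $K\to S^2$. This map lifts through the Hopf fibration, because $H^2(K;\mathbb Z)=0$. Thus $2f=\eta\circ\Sigma\alpha$, and $4f=(2\eta)\circ\Sigma\alpha=0$. ∎

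Let $\mathcal G$ be the group of equivariant maps $S^7=S(\mathbb H^2)\to G$. This is the gauge group of the Hopf bundle over $S^4$.

**Proposition 7.** *For $N\ge6$ the group $\pi_N\mathcal G$ is finite, and its 2-primary part is annihilated by 8.*

*Proof.* By Lemma 3, an element of $\mathcal G$ is a map $f\colon D(\mathbb H)\to G$ whose boundary values have the form $q\mapsto qgq^{-1}$ with $g\in G$. Equivalently, it is a point $g$ together with a null-homotopy $fg^{-1}$ of the based map $q\mapsto\omega(q,g)$. So $\mathcal G$ is the homotopy fibre of the adjoint $G\to\Omega^3G$ of $\omega$, as is well known (compare [Ko]).

For each based complex $K$ we therefore have an exact sequence
$$[\Sigma^4K,G]\to[K,\mathcal G]\to[K,G]\xrightarrow{\ \partial\ }[G\wedge K,G],\qquad\partial f=\omega\circ(1\wedge f).$$
The maps are homomorphisms when $K$ is a suspension. In particular $\pi_N\mathcal G$ is finite. By (D), the map $\partial\colon\pi_5G\to\pi_8G$ is onto.

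Let $\xi\in\pi_N\mathcal G$ be 2-primary, and let $\theta\in\pi_NG$ be the image of $2\xi$. It suffices to find a lift $\xi'\in\pi_N\mathcal G$ of $\theta$ with $4\xi'=0$. Indeed, $2\xi-\xi'$ then comes from a 2-primary element of $\pi_{N+4}G$. It is therefore annihilated by 4, and $8\xi=0$.

By Lemma 6, $\theta=\eta\circ(\alpha\wedge1_{S^1})$ for some $\alpha\colon S^{N-1}\to S^3$. Put
$$Z=S^3\cup_\alpha e^N,\qquad Y=S^1\cup_4e^2 .$$
By exactness, $0=\partial\theta=\partial\eta\circ(1\wedge\alpha\wedge1)$. So $\partial\eta$ extends to a map $\psi\colon G\wedge Z\wedge S^1\to G$. Since $2\,\partial\eta=0$, every odd multiple of $\psi$ is also an extension, and we may take $\psi$ to be 2-primary. Then $4\psi=0$ by Lemma 6, so $\psi$ extends over $G\wedge Z\wedge Y$.

Let $\zeta$ be the restriction of this last extension to $G\wedge S^3\wedge Y=S^7\cup_4e^8$. It extends $\partial\eta$. Because $\alpha$ is null-homotopic in $Z$, it also satisfies
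$$\zeta\circ(1\wedge\alpha\wedge1_Y)=0.\tag{4}$$

Since $4\eta=0$, the map $\eta$ extends to $\bar\eta\colon S^3\wedge Y=S^4\cup_4e^5\to G$. The classes $\partial\bar\eta$ and $\zeta$ agree on $S^7$, so they differ by an element of $\pi_8G$ on the top cell. As $\partial\colon\pi_5G\to\pi_8G$ is onto, we can change $\bar\eta$ on its top cell so that $\partial\bar\eta=\zeta$.

By (4), the map $\bar\eta\circ(\alpha\wedge1_Y)$ now lies in the kernel of $\partial$. It therefore lifts to a map from $S^{N-1}\wedge Y=S^N\cup_4e^{N+1}$ to $\mathcal G$. The restriction $\xi'$ of this lift to $S^N$ maps to $\theta$ and satisfies $4\xi'=0$. ∎

**Lemma 8.** *Let $j$ be a positive multiple of 24, and let $\beta$ be admissible on $S(V_j)$. Then for some $e\ge1$ with $v_2(e)\le3$, the map $\beta^e$ has an admissible extension to $S(V_{j+2})$.*

*Proof.* Let $X=S(V_j)$, based at a point $*$ of $S(\mathbb R^3)$, and let $N=4j+2$ be its dimension. Let $\Gamma$ be the group of equivariant maps $S^7\times X\to G$ that equal 1 on $S^7\times\{*\}$. These are the fibrewise based maps
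$$(S^7\times X)/G\longrightarrow(S^7\times G)/G$$
over $S^7/G=S^4$, where $G$ acts on itself by conjugation.

The source is the fibrewise one-point compactification of the sum of $\mathbb R^2$ and $j$ copies of the Hopf line bundle. Its clutching class in $\pi_3(\Omega^NS^N)=\mathbb Z/24$ is divisible by $j$, because the $J$-homomorphism is additive. Hence this class is zero, and the source is based fibre homotopy equivalent to $S^4\times S^N$. Precomposition with this equivalence gives an isomorphism of groups $\pi_0\Gamma\cong\pi_N\mathcal G$.

Let $e$ be the exponent of this group. Proposition 7 gives $v_2(e)\le3$. There is a path $F_t$ in $\Gamma$ from $F_0(z,v)=\beta(v)^e$ to $F_1=1$. The required extension to $S(V_j\oplus\mathbb H^2)$ is
$$\bigl(\sqrt{1-t^2}\,v,\ tz\bigr)\mapsto F_t(z,v).\qquad∎$$

**Proof of Theorem 1 for $b\equiv63\pmod{64}$.** Write $m=64i$. Run the construction of Section 2, but use Lemma 8 in place of steps $j$ and $j+1$ for $j=24,48,\dots,24i$. These steps all occur, since $24i+1\le m-2$. Each replacement lowers the second bound in (1) by one, so
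$$v_2(k)\le2m-7-i.$$
Since $v_2(m)=6+v_2(i)\le5+i$, inequality (3) holds. ∎

## References

[AH] M. F. Atiyah and F. Hirzebruch, *Riemann–Roch theorems for differentiable manifolds*, Bull. Amer. Math. Soc. 65 (1959), 276–281.

[CDZ] Z. Chen, S. Deng and H. Zhang, *Positive sectional curvature on a family of exotic fifteen-spheres*, arXiv:2610.03310.

[DHZ] S. Deng, Z. Hu and H. Zhang, *Positive sectional curvature and non-isometric circle actions on a family of eleven-spheres*, arXiv:2609.32680.

[DR] C. E. Durán and A. Rigas, *Equivariant homotopy and deformations of diffeomorphisms*, Differential Geom. Appl. 27 (2009), 206–211.

[EK] J. Eells and N. H. Kuiper, *An invariant for certain smooth manifolds*, Ann. Mat. Pura Appl. 60 (1962), 93–110.

[GG1] F. Galaz-García, *Positive sectional curvature on the exotic 8-sphere and order-three homotopy 10-spheres*, arXiv:2609.38126.

[GG2] F. Galaz-García, *Positive sectional curvature on exotic spheres in infinitely many dimensions*, arXiv:2610.31528.

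[Hi] F. Hirzebruch, *Topological Methods in Algebraic Geometry*, 3rd ed., Springer, 1966.

[HLY] Y.-H. He, Z. Liu and S.-T. Yau, *Positive sectional curvature on all smooth 7-spheres*, arXiv:2609.29426.

[J1] I. M. James, *On the suspension sequence*, Ann. of Math. 65 (1957), 74–107.

[J2] I. M. James, *On H-spaces and their homotopy groups*, Quart. J. Math. Oxford 11 (1960), 161–179.

[Ko] A. Kono, *A note on the homotopy type of certain gauge groups*, Proc. Roy. Soc. Edinburgh Sect. A 117 (1991), 295–297.

[LLY] K. Liu, Z. Liu and S.-T. Yau, *Strongly positively curved homotopy spheres from quaternionic gluing*, arXiv:2612.01142.

[Ne] J. Neisendorfer, *Algebraic Methods in Unstable Homotopy Theory*, Cambridge University Press, 2010.

[Se] J.-P. Serre, *Homologie singulière des espaces fibrés. Applications*, Ann. of Math. 54 (1951), 425–505.

[Sp] L. D. Sperança, *Pulling back the Gromoll–Meyer construction and models of exotic spheres*, Proc. Amer. Math. Soc. 144 (2016), 3181–3196.

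[To] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Ann. of Math. Studies 49, Princeton University Press, 1962.
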